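\documentclass{ws-mpla}
\usepackage[super]{cite}
\begin{document}

\markboth{Stability of cosmic acceleration in vector--Gauss-Bonnet gravity}
{Stability of cosmic acceleration in vector--Gauss-Bonnet gravity}

\catchline{}{}{}{}{}

\title{STABILITY AND VIABILITY OF COSMIC ACCELERATION IN VECTOR--GAUSS-BONNET GRAVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We study a timelike vector field coupled to the Ricci scalar, the Einstein tensor and the Gauss-Bonnet invariant, with an arbitrary potential and any number of perfect fluids. On a flat FRW background, the scalar, vector and tensor speeds are shown to obey the exact sum rule $3c_S^2+c_T^2-4c_V^2=-4\epsilon Z$, where $\epsilon=-\dot H/H^2$ and $Z$ is the relative weight of the Gauss-Bonnet coupling. We prove that these speeds decide whether perturbations grow at a rate bounded uniformly in the wavenumber. The two accelerating solutions of Oliveros, Solis and Acero turn out to be pathological, although their fitted $H(z)$ is also produced by solutions without ghosts or gradient instabilities. We then construct cosmologies with radiation, matter and accelerating eras which have $c_T=1$ exactly and no ghost or gradient instability at any $z\geq0$. Finally, we find an obstruction which these tests miss. For constant couplings and any potential, a radiation era of high curvature that lies within a small distance $\delta$ of general relativity either fails to have $c_S^2>0$, or contains a mode growing at least as fast as $a^{2/\sqrt{\delta}}$.
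\end{abstract}

\ccode{PACS Nos.: 95.36.+x, 98.80.-k, 04.50.Kd}

\section{Introduction}
\label{sec_intro}

Supernova observations showed in 1998 that the expansion of the universe is speeding up \cite{riess,perlmutter}, and the nature of the dark energy responsible is still an open question. Besides a cosmological constant, the candidates include scalar fields and modified gravity \cite{review}, as well as vector fields coupled to curvature \cite{harko,mota}. A coupling to the Gauss-Bonnet (GB) invariant is of particular interest because this invariant occurs in string effective actions.

Oliveros, Solis and Acero \cite{osa} considered a vector coupled to the Ricci tensor, the Ricci scalar and the GB invariant. Without matter or potential, they obtained accelerating solutions for two choices of the couplings and fitted them to $H(z)$ data. They regarded the model as phenomenologically viable, but noted that $\dot p/\dot\rho$ is negative and read this as a sign of instability. That ratio is not the propagation speed of any mode of the theory, so the stability of the solutions was left undecided.

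Perturbations of related models have been studied in detail. Without the GB coupling and without matter, De Felice and Hell \cite{dfh} found two scalar modes, one of them with zero speed. Ref.~\refcite{bruck} extended the counting of modes to all marginal operators, and Ref.~\refcite{dehn} showed that a term $(\nabla_\mu A^\mu)^2$ can lift the zero speed near de Sitter space. Without the vector, $f(\mathcal G)$ gravity has a gradient instability in the radiation and matter eras \cite{dmt}. The work closest to ours is that of Lai \emph{et al.} \cite{lai}, who analysed all three sectors, with a perfect fluid, in the general Einstein-vector theory. This has constant couplings, including the GB one, and a potential limited to a mass term and a cosmological constant. For a time-dependent vector, they found that $c_T=1$ requires the non-minimal couplings to vanish. We claim no novelty for the tensor and vector actions below, and we have not compared our scalar action with theirs term by term.

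Here the potential and the number of fluids are arbitrary. To our knowledge three results are new: a sum rule for the propagation speeds, with a stability estimate uniform in the wavenumber; a complete expansion history with $c_T=1$ and no ghost or gradient instability; and a no-go result for the radiation era, valid for every potential, which comes in part from the zero-speed mode.

In section \ref{sec_model} we present the action. Section \ref{sec_evol} treats the background, and section \ref{sec_pert} the perturbations. In section \ref{sec_obs} we confront the model with the speed of gravitational waves and with the existence of a radiation era. Section \ref{sec_concs} contains the conclusions.

\section{The model}
\label{sec_model}

With signature $(-,+,+,+)$ and $8\pi G=1$, we take
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\Bigl[\frac{U(\phi)}{2}R+\eta G_{\mu\nu}A^\mu A^\nu+f(\phi)\mathcal G-\frac14F_{\mu\nu}F^{\mu\nu}-V(\phi)\Bigr]+S_m,
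\end{equation}
where $\phi=-A_\mu A^\mu>0$, $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$, $\mathcal G$ is the GB invariant, $\eta$ is a constant, and $U,f,V$ are smooth. By \emph{constant couplings} we mean
\begin{equation}\label{linear}
U=1-\sigma\phi,\qquad f=-\xi\phi,\qquad \sigma\equiv\eta+2\omega .
\end{equation}
The non-minimal terms are then $\eta R_{\mu\nu}A^\mu A^\nu+(\omega R+\xi\mathcal G)A_\mu A^\mu$. The signs are chosen so that our background equations reduce to those of Ref.~\refcite{osa}.

Matter consists of irrotational barotropic fluids, with the Schutz--Sorkin action \cite{schutz} $S_m=-\sum_I\int d^4x\,[\sqrt{-g}\,\rho_I(n_I)+J_I^\mu\partial_\mu\ell_I]$. We write $\mu_I=\rho_I+p_I>0$ and $c_I^2=dp_I/d\rho_I$, and denote the totals by $\rho,p,\mu$. Each fluid either has $c_I^2>0$ or is dust.

It is convenient to use slices on which $\phi=\phi(t)$, with lapse $N$, shift $N^i$, metric $h_{ij}$, unit normal $n^\mu$ and extrinsic curvature $K_{ij}$. Hats mark intrinsic quantities. We split $A^\mu=A_\parallel n^\mu+\mathcal A^\mu$, so that $A_\parallel^2=\phi+\mathcal A_i\mathcal A^i$, and set $M=U-\eta\phi$. The Gauss--Codazzi equations and the GB boundary term \cite{myers} give, up to total derivatives, the Lagrangian $N\sqrt h\,(L_g+L_A)$ with
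\begin{equation}\label{Lg}
\begin{aligned}
L_g={}&\frac M2(K_{ij}K^{ij}-K^2)+\frac{M+2\eta\phi}{2}\hat R-\frac{\dot U}{N}K\\
&+\frac{8\dot f}{N}\bigl(\hat G^{ij}K_{ij}-\det K^i{}_j\bigr)-V,
\end{aligned}
\end{equation}
\begin{equation}\label{LA}
\begin{aligned}
L_A={}&-\frac14F_{\mu\nu}F^{\mu\nu}+2\eta A_\parallel\mathcal A^i(\hat\nabla_jK^j{}_i-\hat\nabla_iK)\\
&+\eta\,G_{\mu\nu}\bigl(n^\mu n^\nu\mathcal A_i\mathcal A^i+\mathcal A^\mu\mathcal A^\nu\bigr).
\end{aligned}
\end{equation}

\section{Cosmological evolution}
\label{sec_evol}

Consider a flat FRW universe with $A^\mu=A(t)n^\mu$, $A=\sqrt\phi$ and $H=\dot a/a>0$. A prime denotes $d/d\ln a$, and $\epsilon=-\dot H/H^2$. Then $L_A=0$, and Eq.~(\ref{Lg}) gives the Lagrangian $a^3\mathcal U$, where
\begin{equation}\label{mini}
\mathcal U(H,N)=-\frac{3MH^2+3\dot UH}{N}-\frac{8\dot fH^3}{N^3}-NV .
\end{equation}
We introduce
\begin{equation}\label{defs}
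Q=M+8H\dot f,\qquad D=\frac{\dot U}{2}+4H^2\dot f,\qquad \Theta=HQ+D,\qquad Z=\frac{4H^2\dot f}{D}.
\end{equation}
For constant couplings, $D=-(\sigma+8\xi H^2)\dot\phi/2$ and $Z=8\xi H^2/(\sigma+8\xi H^2)$.

Varying $N$ and $a$, and then setting $N=1$, gives $\mathcal U_N=\rho$ and $(a^3\mathcal U_H)\dot{}=3a^3(\mathcal U+p)$. These are equivalent to
\begin{equation}\label{fried}
3MH^2+6HD=\rho+V,
\end{equation}
\begin{equation}\label{accel}
\frac\mu2=HD+\eta H\dot\phi-M\dot H-\dot D .
\end{equation}
The vector equation is
\begin{equation}\label{vec}
V_\phi=3(U_\phi+8H^2f_\phi)(\dot H+H^2)+3(U_\phi+\eta)H^2 .
\end{equation}
When $\dot\phi\neq0$, it follows from Eq.~(\ref{accel}) and the time derivative of Eq.~(\ref{fried}).

For constant couplings and constant $V$, Eq.~(\ref{vec}) becomes
\begin{equation}\label{notrans}
(\sigma+8\xi H^2)\,\frac{\ddot a}{a}=-2\omega H^2 ,
\end{equation}
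whatever the matter content. If $\omega\neq0$, $\ddot a$ can never vanish. If $\omega=0$ and $(\eta,\xi)\neq(0,0)$, then $H$ is constant wherever $\ddot a\neq0$, so $\ddot a$ is never negative. \emph{With constant couplings, not all zero, the passage from deceleration to acceleration therefore requires a non-constant potential.}

We shall also need the solutions with $V=\rho=0$, $\omega=-\eta/4$ and $\eta\xi>0$. In terms of $y=\eta/(16\xi H^2)$, Eq.~(\ref{notrans}) gives
\begin{equation}\label{yfam}
\epsilon=Z=\frac1{1+y},\qquad ye^y\propto a^2 .
\end{equation}
Equation (\ref{fried}) reads $D=-MH/2$, that is, $M'=-3yM/(1+y)$. Hence
\begin{equation}\label{Mfam}
\begin{gathered}
M=1-\frac32\eta\phi=M_*e^{-3y/2},\qquad Q=\frac{My}{1+y},\\
\Theta=\frac{MH(y-1)}{2(1+y)},\qquad 8(\ddot f-H\dot f)=Q\,\frac{6+4y}{(1+y)^2},
\end{gathered}
\end{equation}
with $M_*$ constant. For $\eta=-1$ this is the Lambert-function solution of Ref.~\refcite{osa}. Notice that $H(z)$ depends on the couplings only through $\xi/\eta$.

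\section{Stability under small perturbations}
\label{sec_pert}

We call a background \emph{regular} if $Q$, $D$ and $\Theta$ do not vanish. Then $\dot\phi\neq0$, and the slicing of section \ref{sec_model} is available. Below, $k$ is the comoving wavenumber and $q=k/a$.

The terms of Eq.~(\ref{Lg}) without intrinsic curvature contribute $(Q/2)\,\delta K^i{}_j\delta K^j{}_i$ for a traceless $\delta K^i{}_j$. For $N=1$, the term $8\dot f\sqrt h\,\hat G^{ij}K_{ij}$ equals $4\ddot f\sqrt h\hat R$ after integration by parts. Tensor modes thus have the Lagrangian $a^3Q(\dot\gamma_{ij}^2-c_T^2q^2\gamma_{ij}^2)/8$, with
\begin{equation}\label{cT}
c_T^2=1+\frac{2\eta\phi+8(\ddot f-H\dot f)}{Q}.
\end{equation}

For vector modes we take $h_{ij}=a^2\delta_{ij}$ and transverse $N^i=S^i$, $\mathcal A_i=W_i$. The last line of Eq.~(\ref{LA}) is $-2\eta\dot H\mathcal A_i\mathcal A^i$ at second order. The shift appears in the combination $a^3(Qk^2S^2/4+\eta Aq^2W_iS^i)$. Eliminating it leaves
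\begin{equation}\label{LV}
\mathcal L_V=\frac a2\bigl[\dot W^2-(c_V^2q^2+4\eta\dot H)W^2\bigr],\qquad c_V^2=1+\frac{2\eta^2\phi}{Q}.
\end{equation}

For scalar modes we set
\begin{equation}
N=1+\alpha,\qquad N^i=\frac{\partial_i\psi}{a^2},\qquad h_{ij}=a^2e^{2\zeta}\delta_{ij},\qquad \mathcal A_i=\partial_i\chi .
\end{equation}
This fixes the gauge completely, so no equation is lost \cite{mst}. The fluid variables are defined by $J_I^0=a^3\bar n_Ie^{\Delta_I+3\zeta}$ and $\delta\ell_I=-(d\rho_I/dn_I)v_I$, and we write $j=\sum_I\mu_Iv_I$. The expansion, whose gravitational part has the form familiar from scalar-tensor theories \cite{kyy}, consists of four pieces.

\begin{romanlist}[(iii)]
\item The terms of $L_g$ without intrinsic curvature give $a^3e^{3\zeta}\mathcal U(H+\dot\zeta,N)-\frac13\mathcal U_H\partial_i(\sqrt hN^i)$, since the part quadratic in $\psi$ is a total derivative. Here $\mathcal U_{HH}=-6Q$, $\mathcal U_{HN}=6\Theta$ and $\mathcal U_{NN}=-6H^2Q-12HD$.
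\item The terms with intrinsic curvature give $a^3q^2[Qc_T^2\zeta^2+2(Q+2\eta\phi)\alpha\zeta]$.
\item In $L_A$ we have $F_{0i}=\partial_i(\dot\chi+A\alpha)$ and $\hat\nabla_jK^j{}_i-\hat\nabla_iK=-2\partial_i(\dot\zeta-H\alpha)$.
\item After $J_I^i$ is eliminated, the fluids give the last line of Eq.~(\ref{LS}) below, the term $-q^2\psi j$, and $-3\rho\alpha\zeta+\frac92p\zeta^2$. The last two terms cancel those generated by $e^{3\zeta}$ in (i), by the background equations.
\end{romanlist}

\noindent Their sum is
\begin{equation}\label{LS}
\begin{aligned}
\frac{\mathcal L_S}{a^3}={}&-3Q\Bigl(\dot\zeta-\frac\Theta Q\alpha\Bigr)^2+\frac{3D^2}{Q}\alpha^2+q^2\psi\,(2\Theta\alpha-2Q\dot\zeta-j)\\
&+q^2\bigl[Qc_T^2\zeta^2+2(Q+2\eta\phi)\alpha\zeta\bigr]\\
&+q^2\Bigl[\frac12(\dot\chi+A\alpha)^2-2\eta\dot H\chi^2-4\eta A\chi(\dot\zeta-H\alpha)\Bigr]\\
&+\sum_I\mu_I\Bigl[\Delta_I(\dot v_I-3Hc_I^2v_I-\alpha)-\frac{c_I^2}{2}\Delta_I^2-3v_I\dot\zeta-\frac{q^2}{2}v_I^2\Bigr].
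\end{aligned}
\end{equation}

Let $\theta=Q/\Theta$ and $b=D/\Theta=1-H\theta$. The equation for $\psi$ gives
\begin{equation}
\alpha=\theta\dot\zeta+\frac{j}{2\Theta},\qquad \dot\zeta-H\alpha=b\dot\zeta-\frac{Hj}{2\Theta}.
\end{equation}
We replace $\frac12(\dot\chi+A\alpha)^2$ by $E(\dot\chi+A\alpha)-\frac12E^2$, with $E$ an auxiliary field, and define
\begin{equation}\label{newvar}
u=\chi+A\theta\zeta,\qquad w_I=v_I-\theta\zeta,\qquad \Pi=E+c\,\zeta,\qquad c\equiv4\eta Ab .
\end{equation}
The first of these substitutions is adapted from Ref.~\refcite{dfh}.

Two simplifications follow. The terms $-c\zeta\dot u-cu\dot\zeta$ combine into $-c(u\zeta)\dot{}$. Also, the coefficient of $q^2\zeta j$ becomes $(Q+2\eta\phi-2\eta\phi b-2\eta\phi H\theta)/\Theta=\theta$, which completes the square with $-\mu_Iv_I^2/2$. After integrating by parts we obtain, for every $k\neq0$,
\begin{equation}\label{Lred}
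\begin{aligned}
\frac{\mathcal L_S}{a^3}={}&3Qb^2\dot\zeta^2+\sum_I\mu_I\Bigl(\Delta_I\dot w_I-\frac{c_I^2}{2}\Delta_I^2-\frac{q^2}{2}w_I^2\Bigr)-q^2\mathcal F\zeta^2+L_0\\
&+q^2\Bigl[\Pi\dot u-\frac{\Pi^2}{2}-2\eta\dot Hu^2+\zeta(g_1\Pi+g_2u)\\
&\qquad\quad+\frac{A}{2\Theta}(\Pi+4\eta Hu)\sum_I\mu_Iw_I\Bigr].
\end{aligned}
\end{equation}
Here $L_0$ is a sum of products of one of $(\zeta,w_I)$ with one of $(\zeta,\dot\zeta,w_I,\Delta_I)$, with coefficients independent of $k$. With $\beta=\dot\theta-\mu\theta/(2\Theta)$, the mixing coefficients are
\begin{equation}\label{g12}
g_1=A(4\eta b-\beta)-\dot A\theta,\qquad g_2=4\eta\bigl[(HA+\dot A)b-HA\beta\bigr].
\end{equation}
The gradient coefficient is
\begin{equation}\label{F1}
\begin{aligned}
\mathcal F={}&\frac1a\Bigl[a\theta\Bigl(Q+2\eta\phi+\frac{cA}{2}\Bigr)\Bigr]^{\textstyle\cdot}-c(A\theta)\dot{}+\frac{c^2}{2}+2\eta\dot H\phi\theta^2-Qc_T^2-\frac{\mu\theta^2}{2}\\
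={}&\frac{(aQ\theta)\dot{}}{a}-\frac{\mu\theta^2}{2}+2\eta\theta\dot\phi+2\eta\phi(1-b^2)+8\eta^2\phi b^2-Qc_T^2,
\end{aligned}
\end{equation}
where we used $b\dot\theta-\theta\dot b=\dot\theta+\dot H\theta^2$.

Now insert $(Q\theta)\dot{}=2\theta\dot Q-\theta^2\dot\Theta$ and eliminate $\mu$ with Eq.~(\ref{accel}). The terms in $\dot D$ cancel, and the first three terms in the last line of Eq.~(\ref{F1}) become
\begin{equation}
\begin{aligned}
&Q(1-b)^2+\frac{1-b^2}{H}(\dot Q+\eta\dot\phi)-8(1-b)^2\frac{\dot H\dot f}{H}\\
&\qquad=Q(1+3b^2)+8(1-b^2)(\ddot f-H\dot f)-4Qb^2\epsilon Z .
\end{aligned}
\end{equation}
The equality follows from $\dot Q+\eta\dot\phi=2D+8\dot H\dot f+8H(\ddot f-H\dot f)$ and $D/H=Qb/(1-b)$. With Eqs.~(\ref{cT}) and (\ref{LV}) we find $\mathcal F=Qb^2(4c_V^2-c_T^2-4\epsilon Z)$. Thus $c_S^2\equiv\mathcal F/(3Qb^2)$ satisfies
\begin{equation}\label{sum}
\boxed{\,3c_S^2+c_T^2-4c_V^2=-4\epsilon Z\,}
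\end{equation}
Neither the potential nor the fluids appear explicitly in this sum rule.

Two known limits provide independent checks. For constant couplings with $\xi=0$, Eq.~(\ref{sum}) gives Eq.~(38) of Ref.~\refcite{dfh}. For $U=1$ and $\eta=0$, it gives $c_S^2=1+2\dot H/H^2+\mu/(3H^2Q)$, which is Eq.~(24) of Ref.~\refcite{dmt}.

Eliminating $\Pi$ and $\Delta_I$ from Eq.~(\ref{Lred}) yields the kinetic terms $3Qb^2\dot\zeta^2+q^2\dot u^2/2+\sum_I\mu_I\dot w_I^2/(2c_I^2)$, with dust understood as the limit $c_I\to0$. The no-ghost condition, in its usual sense of a positive kinetic matrix, is therefore $Q>0$ in all sectors together.

The pair $(u,\Pi)$ has no gradient term, and neither does dust. Such modes could mix and grow at a rate like $\sqrt k$, which the speeds alone would not reveal. To exclude this, fix a compact time interval on which $c_S^2\neq0$, take $q$ large, and define
\begin{equation}
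\begin{aligned}
X&=(\dot\zeta,\ q\zeta;\ \Delta_I,\ qw_I\ \text{for}\ c_I>0),\\
Y&=(q^2u,\ q^2\Pi;\ \Delta_I,\ q^2w_I\ \text{for dust}).
\end{aligned}
\end{equation}
The equations of motion of Eq.~(\ref{Lred}) take the form
\begin{equation}\label{system}
\dot X=(q\mathsf P+\mathsf B_0)X+\mathsf B_1Y,\qquad \dot Y=(q\mathsf C+\mathsf B_2)X+\mathsf B_3Y .
\end{equation}
The matrices $\mathsf P$ and $\mathsf C$ do not depend on $k$, and the $\mathsf B_i$ are polynomials in $1/q$ with smooth coefficients. Moreover, $\mathsf P$ is block diagonal, with blocks
\begin{equation}
\begin{pmatrix}0&-c_S^2\\1&0\end{pmatrix},\qquad\begin{pmatrix}0&-1\\c_I^2&0\end{pmatrix}.
\end{equation}
Since $\mathsf P$ is invertible, we may introduce $\tilde Y=Y-\mathsf C\mathsf P^{-1}X$. Its equation has no term of order $q$:
\begin{equation}\label{slow}
\dot{\tilde Y}=(\mathsf B_3-\mathsf C\mathsf P^{-1}\mathsf B_1)\tilde Y+\mathsf B_4X,
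\end{equation}
where $\mathsf B_4$ is again a polynomial in $1/q$.

If $c_S^2>0$, the terms of order $q$ cancel in the derivative of
\begin{equation}
\mathcal E=\dot\zeta^2+c_S^2q^2\zeta^2+\mathcal E_1,\qquad \mathcal E_1=\sum_{c_I>0}(c_I^2\Delta_I^2+q^2w_I^2)+|\tilde Y|^2 .
\end{equation}
Hence $|\dot{\mathcal E}|\leq C\mathcal E$, with $C$ independent of $k$.

If $c_S^2<0$, put $X_\pm=\dot\zeta\pm|c_S|q\zeta$ and $\mathcal I=X_+^2-X_-^2-\mathcal E_1$. While $\mathcal I>0$, all variables are bounded by a multiple of $|X_+|$. Equation (\ref{system}) then gives $\dot{\mathcal I}\geq(2|c_S|q-C)\mathcal I$, so $\mathcal I$ stays positive and grows exponentially. The tensor and vector modes are single oscillators, to which the same arguments apply. We have established the following.

\emph{A regular background is free of ghosts if and only if $Q>0$. If also $c_T^2>0$ and $c_S^2>0$, with $c_S^2$ given by Eq.~(\ref{sum}), the growth rate of all perturbations on a compact time interval is bounded uniformly as $k\to\infty$. If either squared speed is negative, there are perturbations whose growth rate is proportional to $k$.}

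In particular, stability requires $c_V^2>\epsilon Z$. For $U=1$, where $Z=1$, a stable decelerating phase thus needs $\eta\neq0$ and superluminal vector waves.

A bounded growth rate may still be much larger than $H$, so we also need the dynamics of the zero-speed mode. Suppose that $c_S^2>0$ and all $c_I^2>0$. Write $X=q^{-1}\mathsf P^{-1}(\dot X-\mathsf B_0X-\mathsf B_1Y)$ and integrate Eq.~(\ref{slow}) by parts. Since $\mathcal E$ is bounded, the term $\mathsf B_4X$ contributes only $O(1/q)$.

As $k\to\infty$, $\tilde Y$ therefore obeys the equation obtained by imposing $q\mathsf PX+\mathsf B_1Y=0$. This condition sets $\zeta=(g_1\Pi+g_2u)/(2\mathcal F)$ and $w_I=A(\Pi+4\eta Hu)/(2\Theta)$. The limiting Lagrangian is $ak^2(\Pi\dot u-\mathcal H)$, with
\begin{equation}\label{Ham}
\mathcal H=\frac{\Pi^2}{2}+2\eta\dot Hu^2-\frac{(g_1\Pi+g_2u)^2}{4\mathcal F}-\frac{\mu\phi}{8\Theta^2}(\Pi+4\eta Hu)^2 .
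\end{equation}
The conditions $Q>0$ and $c_S^2>0$ do not make $\mathcal H$ positive.

\section{Constraints from gravitational waves and the radiation era}
\label{sec_obs}

From now on the couplings are constant. The event GW170817 requires $|c_T-1|\lesssim10^{-15}$ at the present time \cite{gw}.

We begin with the solutions of Ref.~\refcite{osa}. For the family (\ref{yfam})--(\ref{Mfam}), Eqs.~(\ref{cT}) and (\ref{sum}) give
\begin{equation}\label{speedsfam}
c_T^2=1+\frac{6+4y}{(1+y)^2}+\frac{2\eta\phi}{Q},\qquad
c_S^2=1-\frac{10+4y}{3(1+y)^2}+\frac{2\eta(4\eta-1)\phi}{3Q}.
\end{equation}
For $\eta=-1$, a real vector field requires $M_*>1$. As $a\to0$, $\phi$ then tends to a positive constant while $Q\to0^+$, so that $c_T^2\to-\infty$. Every such solution has a tensor gradient instability in its past. The best fit of Ref.~\refcite{osa} has $y\simeq0.21$ and $\phi\to0$ today, which gives $c_T^2\simeq5.7$ and $c_S^2\simeq-1.5$.

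The second solution of Ref.~\refcite{osa} has $\omega=-\eta/2$. Then $U=1$, and Eq.~(\ref{fried}) reads $3H^2Q=\rho+V=0$. Its gravitons have no kinetic term.

The fitted expansion law is not itself the cause of the instability. Take $\eta=1$, $\omega=-1/4$, the opposite sign of $\xi$, and $0<M_*\leq1/2$. This leaves $H(z)$ and $\dot p/\dot\rho$ unchanged, and the background is regular for $y<1$, which includes all $z\geq0$. Now $Q>0$, $\phi\geq1/3$, and
\begin{equation}
\frac{6\phi}{Q}\geq\frac{4(1+y)}{y}\geq\frac{16}{1+y}>\frac{10+4y}{(1+y)^2}.
\end{equation}
Hence $c_S^2>1$ and $c_T^2>1$, and there are no ghosts or gradient instabilities. These solutions do, however, violate the bound on $c_T$, and they never decelerate.

Both defects can be removed with a potential, because the two contributions to Eq.~(\ref{cT}) can cancel. Cancellations of this type have been used in scalar-tensor models \cite{granda}. They refer to the homogeneous background and may be spoiled by inhomogeneities \cite{copeland}.

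Take $\omega=-\eta/2$, $\eta<0$ and $\xi<0$, and put
\begin{equation}
\kappa=\frac{\eta}{4\xi},\qquad s=-\eta\phi,\qquad T=\frac{H\dot\phi}{\kappa\phi},\qquad \mathcal T=\frac{T}{aH}.
\end{equation}
Then $Q=1+s+2sT$, and $c_T=1$ means $\ddot\phi-H\dot\phi=\kappa\phi$. This condition and Eq.~(\ref{accel}) form the system
\begin{equation}\label{lum}
(H^2)'=-\frac{\mu+2s(H^2+\kappa T)}{Q},\qquad s'=\frac{\kappa Ts}{H^2},\qquad \mathcal T'=\frac{1}{aH}-\frac{\kappa a\mathcal T^2}{H}.
\end{equation}
On a solution with $T>0$, $\phi$ is increasing, so $V=3H^2Q-\rho$ defines a smooth function $V(\phi)$. With this potential, all the field equations hold.

We set $a=H=1$ today and include radiation and dust. Let
\begin{equation}
H_m^2=\Omega_ra^{-4}+\Omega_ma^{-3},\qquad H_\Lambda^2=H_m^2+1-\Omega,\qquad \Omega=\Omega_r+\Omega_m,
\end{equation}
so that $\mu=-(H_m^2)'$. We assume $\Omega_r>0$, $1/4\leq\Omega\leq2/5$, $0<\kappa\leq1$, and a present value $0<s_0\leq10^{-2}$ of $s$. We integrate Eq.~(\ref{lum}) toward the past inside the strip
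\begin{equation}
0\leq\mathcal T\leq\bar{\mathcal T}\equiv\frac{\sqrt5}{aH_m}.
\end{equation}

As long as $|H^2/H_\Lambda^2-1|\leq1/5$, we have $T\leq\sqrt6H_\Lambda/H_m<5$. Hence $0<s\leq s_0$ and $1\leq Q\leq1+11s_0$. We also have $H_\Lambda\geq1$, $\int_{\ln a}^0\mu\,d\ln a\leq H_\Lambda^2$ and $\int_{\ln a}^0H_\Lambda^2\,d\ln a\leq\frac43H_\Lambda^2$. Integrating the first of Eqs.~(\ref{lum}) then gives
\begin{equation}\label{close}
-11s_0\leq\frac{H^2}{H_\Lambda^2}-1\leq17s_0 .
\end{equation}
This improves the assumed bound, so it holds until the solution leaves the strip.

On the lower edge of the strip, $\mathcal T'>0$. On the upper edge, $\mathcal T'<1/(aH)\leq\bar{\mathcal T}/2\leq\bar{\mathcal T}'$. Going backward in time, both edges are thus crossed outward and transversally. The present values of $\mathcal T$ that lead to an exit through one edge or the other form two disjoint, relatively open, non-empty subsets of $[0,\bar{\mathcal T}(1)]$. They cannot cover this interval, so some solution stays strictly inside the strip for all $0<a\leq1$.

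On this solution $D=HsT>0$ and $\Theta>0$, so it is regular. The expression $\epsilon=[\mu/(2H^2)+s(1+\kappa T/H^2)]/Q$ gives $\epsilon<2.6$ throughout, and $\epsilon\leq2\Omega+6s_0<1$ today. Furthermore,
\begin{equation}
\ln\frac{s_0}{s}\leq\frac52\int_{-\infty}^0\frac{d\ln a}{H_mH_\Lambda}\leq\frac52\int_0^1\frac{4a^2\,da}{\sqrt{1+3a^3}}=\frac{20}{9},
\end{equation}
so that $s>s_0/10$. The sum rule reads $3c_S^2=3-4\epsilon+8|\eta|s/Q$, which exceeds $1$ if $|\eta|s_0\geq12$.

\emph{For all these parameter values there is a potential, and a solution, which follows the $\Lambda$CDM history to the accuracy (\ref{close}), accelerates today, and has $Q\geq1$, $c_T=1$, $c_V^2>1$ and $c_S^2>1/3$ at every $z\geq0$.} Here the acceleration is driven mainly by the potential. The example shows that the ghost, gradient and $c_T$ conditions together do not exclude the GB coupling, in contrast with $f(\mathcal G)$ gravity \cite{dmt}.

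We now show that there is nevertheless an obstruction, for every potential. Departures from general relativity are measured by $c_T^2-1$ and by
\begin{equation}
r=\frac{\eta\phi}{Q},\qquad \tau=\frac{D}{HQ},\qquad \gamma=\frac{Q'}{Q}.
\end{equation}
Let $\xi\neq0$, and let all fluids have $c_I^2>0$, however small. Consider a compact time interval on which $Q>0$ and
\begin{equation}\label{hyp1}
|\epsilon-2|,\ |c_T^2-1|,\ |r|,\ |\tau|,\ |\gamma|,\ |\epsilon'|,\ |\tau'|,\ |\gamma'|\ \leq\ \delta,
\end{equation}
\begin{equation}\label{hyp2}
\delta\,|\xi|H^2\geq\eta^2+|\eta|+|\omega| .
\end{equation}
Condition (\ref{hyp1}) says that the interval is close to a standard radiation era. Condition (\ref{hyp2}) always holds sufficiently early in such an era. We take $\delta$ small, and all constants implied by $O(\cdot)$ are absolute.

By Eq.~(\ref{vec}), $V_\phi=24\xi H^4[1+O(\delta)]$, and its logarithmic derivative with respect to $\ln a$ is $-8+O(\delta)$. Thus $\dot\phi\neq0$, and the background is automatically regular. Since $Z=1+O(\delta)$, the sum rule gives
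\begin{equation}\label{cSrad}
3c_S^2=8\eta r-5+O(\delta).
\end{equation}
Suppose that $c_S^2>0$ throughout the interval. Then
\begin{equation}\label{big}
8|\eta|\geq\frac{5+O(\delta)}{\delta},\qquad |r|\geq\frac1{2|\eta|},\qquad 3c_S^2\leq8|\eta|\delta .
\end{equation}

If $\eta>0$, the transverse modes obey $(a\dot W)\dot{}=a\Gamma^2W$, with $\Gamma^2=4\eta\epsilon H^2-c_V^2q^2$. Take $k$ so small that $c_Vq\leq H/(2\sqrt\delta)$. Then Eq.~(\ref{big}) gives $\Gamma>2H/\sqrt\delta$, and
\begin{equation}\label{growW}
(aW\dot W)\dot{}=a(\dot W^2+\Gamma^2W^2)\geq2\Gamma\,|aW\dot W| .
\end{equation}

If $\eta<0$, we turn to the zero-speed mode. Let $\nu=\eta\dot\phi/D=-2\eta/(\sigma+8\xi H^2)$. By Eqs.~(\ref{hyp2}) and (\ref{big}), both $\nu$ and $\nu/r$ are $O(\delta)$. Equation (\ref{accel}) gives $\mu=O(QH^2)$ and
\begin{equation}
\dot\Theta+\frac\mu2=H\dot Q+8H\dot H\dot f+HD(1+\nu).
\end{equation}
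It follows that
\begin{equation}
\frac\beta b=\frac{\gamma+2\epsilon Z-1-\nu}{1+\tau}=3+O(\delta),
\end{equation}
and Eq.~(\ref{g12}) becomes
\begin{equation}\label{g12b}
g_1=Ab\Bigl(4\eta-\frac\beta b-\frac{\nu}{2r}\Bigr),\qquad g_2=4\eta AHb\Bigl(1-\frac\beta b+\frac{\nu\tau}{2r}\Bigr).
\end{equation}
Hence $\lambda\equiv g_2/(Hg_1)=-2+O(\delta)$. We also have $\lambda'=O(\delta)$, by Eq.~(\ref{hyp1}) and the identities $Z'=-2\epsilon Z(1-Z)$, $\nu'=2\epsilon Z\nu$ and $r'/r=\nu\tau/r-\gamma$.

The shift $P=\Pi+\lambda Hu$ turns the limiting Lagrangian into $ak^2(P\dot u-\tilde{\mathcal H})$, with $\tilde{\mathcal H}=\mathcal H-(a\lambda H)\dot{}\,u^2/(2a)$. Since $g_1\Pi+g_2u=g_1P$, and since $g_1^2\geq16\eta^2\phi b^2$ for $\eta<0$, Eqs.~(\ref{Ham}), (\ref{cSrad}) and (\ref{big}) give
\begin{equation}
\tilde{\mathcal H}_{PP}\leq1-\frac{g_1^2}{2\mathcal F}\leq1-\frac{8\eta r}{3c_S^2}\leq-\frac{5+O(\delta)}{8|\eta|\delta},
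\end{equation}
\begin{equation}
\tilde{\mathcal H}_{uu}=4\eta\dot H+\lambda^2H^2-\frac{(a\lambda H)\dot{}}{a}-\frac{\mu\phi H^2(4\eta-\lambda)^2}{4\Theta^2}=8|\eta|H^2[1+O(\delta)] .
\end{equation}
Therefore $\Gamma^2\equiv-\tilde{\mathcal H}_{PP}\tilde{\mathcal H}_{uu}\geq[5+O(\delta)]H^2/\delta$, and again $\Gamma>2H/\sqrt\delta$. The mixed term $\tilde{\mathcal H}_{Pu}$ drops out of the derivative of $aPu$, and Hamilton's equations give
\begin{equation}\label{growu}
(-aPu)\dot{}=a\bigl(|\tilde{\mathcal H}_{PP}|P^2+\tilde{\mathcal H}_{uu}u^2\bigr)\geq2\Gamma\,|aPu| .
\end{equation}

In Eqs.~(\ref{growW}) and (\ref{growu}) we may choose data for which the differentiated quantity is initially positive. It then grows faster than $a^{4/\sqrt\delta}$. This quantity is quadratic in the perturbation, so we reach the following conclusion.

\emph{There is an absolute constant $\delta_0>0$ with this property. For any $\eta$, $\omega$, $V$ and $\xi\neq0$, on an interval satisfying Eqs.~(\ref{hyp1}) and (\ref{hyp2}) with $\delta\leq\delta_0$, either $c_S^2\leq0$ somewhere, or some perturbation is amplified at least as fast as $a^{2/\sqrt\delta}$. The growing perturbation is a long transverse mode if $\eta>0$, and a short zero-speed mode if $\eta<0$.}

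Each alternative is realized or forced in a simple case. For $|\eta|\delta\ll1$, Eq.~(\ref{cSrad}) gives $c_S^2\simeq-5/3$. On the other hand, the solutions of Eq.~(\ref{lum}) have $c_S^2>1/3$, and at early times they satisfy Eqs.~(\ref{hyp1}) and (\ref{hyp2}) with $\delta=O(s_0)$. Indeed, $T'=1+(1-\epsilon)T-\kappa T^2/H^2$, so $T$, $T'$ and $T''$ are bounded, while $\epsilon-2$ and $\epsilon'$ are $O(s_0)$. Their dust acts on $(u,\Pi)$ only through coefficients proportional to its fraction of $\mu$, which vanishes as $a\to0$. For small $s_0$ these solutions therefore suffer the rapid growth, although they pass the usual tests.

\section{Conclusions}
\label{sec_concs}

We have obtained the linear stability conditions of vector--Gauss-Bonnet gravity on regular FRW backgrounds, for arbitrary functions $U$, $f$, $V$ and any number of fluids. The scalar speed is fixed by the tensor and vector speeds through the sum rule (\ref{sum}), which contains the results of Refs.~\refcite{dfh} and \refcite{dmt} as limits.

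The sign of $\dot p/\dot\rho$ does not decide stability. One solution of Ref.~\refcite{osa} has gradient instabilities and the other has no graviton kinetic term, yet the fitted $H(z)$ of the first is shared by solutions with neither problem. Without a potential, no choice of constant couplings allows a transition from deceleration to acceleration. With a potential, the whole expansion history can be reproduced with $c_T=1$ and without ghosts or gradient instabilities.

A finer analysis nevertheless rules out a stable, nearly standard radiation era at high curvature, whenever $\xi\neq0$ and the timelike vector is present. Making $c_S^2$ positive requires a large Einstein-tensor coupling, and this produces growth at a rate of at least $2H/\sqrt\delta$. The closer the background is to general relativity, the faster the growth.

Our analysis is linear, and it does not address the possible strong coupling of the zero-speed mode \cite{dfh}. The no-go result does not cover the branch $A_\mu=0$, or a coupling $\xi$ so small that Eq.~(\ref{hyp2}) holds only above the cutoff of the theory. Nor does it cover nonlinear functions $U$ and $f$ that keep $Z$ small at early times, or the additional operator of Ref.~\refcite{dehn}. These are natural directions in which to look for a viable model.

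\end{document}
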